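\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{Th}{Theorem}[section]
\newtheorem{cor}[Th]{Corollary}
\newtheorem{lemma}[Th]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\E}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\dist}{\mathrm d}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On the optimal cost of discretization schemes for parabolic SPDEs in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the cost of the strong approximation of the semilinear heat equation on $[0,1]^d$ driven by a multiplicative Gaussian noise with space correlation $|x-y|^{-\alpha}$, for Lipschitz coefficients. Finite differences reach the accuracy $n^{-(1-\alpha/2)}$ with $n^{d+2}$ nodes. For $d\geq2$, we construct a randomized scheme with the same accuracy which computes the solution at the final time in $n^{d+o(1)}$ operations, and its trajectory at a given point in $n^{2+o(1)}$ operations, whatever the dimension. These exponents are optimal. For every $d\geq1$ and time-independent coefficients, we also prove that the minimal error for one value of the solution, given $N$ adaptively chosen linear functionals of the noise, has the exact order $N^{-\frac12+\frac{\alpha}{d+2}}$. This speed improves with the dimension.
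\end{abstract}

\section{Introduction}
I.~Gy\"ongy \cite{G} proved that finite difference schemes for the one-dimensional heat equation driven by the space-time white noise converge with the strong speed $N^{-1/6}$, where $N$ is the number of nodes. A.~M.~Davie and J.~G.~Gaines \cite{DG} showed that, for a multiplicative noise, no method based on $N$ fixed linear functionals of the noise does better, even if only the space average at the final time is required. In that setting, one number is therefore as expensive as the whole field. Faster schemes are known for an additive noise, see A.~Djurdjevac, M.~Gerencs\'er and H.~Kremp \cite{DGK} and L.~Anzeletti, M.~Gerencs\'er and H.~Kremp \cite{AGK}, and for a nuclear noise with smooth coefficients, see A.~Jentzen and M.~R\"ockner \cite{JR}. T.~M\"uller-Gronbach and K.~Ritter \cite{MR} studied minimal errors for the whole field when the covariance is diagonal in the eigenbasis of the Laplacian.

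In dimension $d\geq2$ the noise has to be correlated in space. A.~Millet and P.-L.~Morien \cite{MM} considered on $Q=[0,1]^d$ the equation
\begin{equation}\label{spde}
\frac{\partial u}{\partial t}=\Delta u+\sigma(t,x,u)\,\dot F+b(t,x,u),
\end{equation}
where $F$ is white in time and has the space correlation $|x-y|^{-\alpha}$, $0<\alpha<2\wedge d$. Set
\[ \beta=1-\frac\alpha2,\qquad \gamma=\frac12-\frac{\alpha}{d+2}. \]
They bounded the error of finite differences with space mesh $1/n$ and time mesh $1/m$ by $C(n^{-\beta}+m^{-\beta/2})$. This gives the accuracy $\eps$ with $\eps^{-(d+2)/\beta}$ nodes. C.-E.~Br\'ehier, D.~Cohen, L.~Quer-Sardanyons and J.~Ulander \cite{BCQU} recently obtained essentially the same speed in time for an exponential integrator. These speeds match the H\"older regularity of $u$, and we know of no earlier method with a smaller cost exponent for this class of equations.

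However, the regularity of $u$ only says how many values are needed to describe the part of the solution one is interested in. Our main result is that, for $d\geq2$, a trajectory or a final profile can be computed with essentially that number of operations. Under the hypotheses of \cite{MM}, the minimal cost of the accuracy $\eps$ is as follows, up to a factor $\eps^{-o(1)}$ (Corollary \ref{complexity}).
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|}
\hline
Quantity & Finite differences & Minimal cost & $d=3$, $\alpha=1$\\
\hline
whole field $u$ & $\eps^{-(d+2)/\beta}$ & $\eps^{-(d+2)/\beta}$ & $\eps^{-10}$\\
final profile $u(1,\cdot)$ & $\eps^{-(d+2)/\beta}$ & $\eps^{-d/\beta}$ & $\eps^{-6}$\\
trajectory $u(\cdot,x_0)$ & $\eps^{-(d+2)/\beta}$ & $\eps^{-2/\beta}$ & $\eps^{-4}$\\
one value $u(1,x_0)$ & $\eps^{-(d+2)/\beta}$ & $\eps^{-2/\beta}$ & $\eps^{-4}$\\
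\hline
\end{tabular}
\end{center}
The upper bounds count all operations, including the simulation of the noise. The lower bounds hold for adaptive randomized algorithms using arbitrary linear functionals of $F$. Random nodes cannot be replaced by prescribed ones: on a prescribed set of nodes the exponent $(d+2)/\beta$ is optimal, even for one value.

Our second result is the sharp form of the Davie--Gaines barrier in any dimension. For time-independent coefficients, the minimal error for $u(1,x_0)$ given $N$ linear functionals of $F$ has the exact order $N^{-\gamma}$ (Theorem \ref{info}). When $d=1$ and $\alpha\nearrow1$ we find the exponent $1/6$, whereas $\gamma\nearrow1/2$ as $d\to\infty$. This theorem also shows that the restriction $d\geq2$ in the table is necessary.

The scheme has the telescopic structure of the multilevel Picard iterations introduced for deterministic PDEs in \cite{EHJK,HJKNW}. It uses a wavelet expansion of the noise in the spirit of \cite{BJR}, and local polynomial expansions of the Green function as in fast methods for heat potentials \cite{Ta}. S.~Heinrich \cite{He} had shown, for linear elliptic PDEs, that the randomized complexity depends on the dimension of the set where the solution is sought. The new point is the following way of sampling the stochastic convolution. If the noise is truncated at the scale $\ell$, the error is about $\ell^\beta$ when $d\geq2$, and the noise at a point becomes a Brownian motion with variance $\ell^{-\alpha}$. On a parabolic box of size $r$, replace the space integral by an average over $N$ random vertical lines. This creates a variance $r^2\ell^{-\alpha}/N$, which equals $\ell^{2\beta}$ for $N=(r/\ell)^2$, in every dimension.

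The upper bound $N^{-\gamma}$ comes from the Gaussian Poincar\'e inequality and from an approximation of the Malliavin derivative in which, as in \cite{MR}, each space mode has its own time step. It rests on a decorrelation estimate for the time increments of $\sigma(u)$, valid for Lipschitz $\sigma$ (Lemma \ref{decor}).

Our results concern exponents. The constants depend on $d$ and may be large, and we have not implemented the scheme. Section \ref{form} describes the problem and the scheme. The main results are proved in Section \ref{results}, using estimates established in Section \ref{refined} and in the Appendix.

\section{Formulation of the problem}\label{form}
Let $\HH$ be the completion of the Schwartz space on $\RR^d$ for the norm
\[ \|\varphi\|_\HH^2=\iint\varphi(y)|y-z|^{-\alpha}\varphi(z)\,dy\,dz
=c_0^2\,\|(-\Delta)^{-\varsigma/2}\varphi\|_{L^2}^2,\qquad \varsigma=\frac{d-\alpha}2 . \]
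It is the dual of the homogeneous Sobolev space $\dot H^\varsigma$. Functions on $Q$ are extended by $0$, and $\|\varphi\|_{(\alpha)}=\|\,|\varphi|\,\|_\HH$. The noise $F$ is an isonormal process on $\mathbb H=L^2([0,1];\HH)$, with filtration $(\FF_t)$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $p\geq2$, and
\[ \dist\big((t,x),(t',x')\big)=|t-t'|^{1/2}+|x-x'| . \]
A point $x_0$ of the interior of $Q$ and a number $L\geq1$ are fixed. Let $\CC_L$ be the set of pairs $(\sigma,b)$ such that, for $\varphi\in\{\sigma,b\}$, $z,z'\in[0,1]\times Q$ and $v,v'\in\RR$,
\begin{equation}\label{lip}
|\varphi(z,0)|\leq L,\qquad |\varphi(z,v)-\varphi(z',v')|\leq L\big(\dist(z,z')^\beta+|v-v'|\big).
\end{equation}
These are the conditions imposed in \cite{MM} for the space-time schemes. The constants $c,C$ are uniform over $\CC_L$.

The boundary conditions are the homogeneous Dirichlet or Neumann ones. We take $u(0,\cdot)=0$. This covers any $u_0\in\CC^3(Q)$ satisfying the boundary conditions, since $u-u_0$ solves (\ref{spde}) with the coefficients $\sigma(t,x,v+u_0(x))$ and $b(t,x,v+u_0(x))+\Delta u_0(x)$.

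Let $G$ be the Green function, $G_t$ the corresponding semigroup, and $q_t(x)=(8\pi t)^{-d/2}e^{-|x|^2/8t}$. The function $G$ is positive in the interior of $Q$, and the method of images gives
\begin{equation}\label{gauss}
|\partial_t^a\partial_x^{\mathbf i}\partial_y^{\mathbf j}G(t,x,y)|\leq C\,t^{-a-(|\mathbf i|+|\mathbf j|)/2}\,q_t(x-y),\qquad 0<t\leq2 .
\end{equation}
We have $\|q_t\|_{(\alpha)}^2=c\,t^{-\alpha/2}$ and, with $z^*=(wx+vy)/(v+w)$,
\begin{equation}\label{bridge}
q_v(x-z)\,q_w(z-y)=q_{v+w}(x-y)\,q_{vw/(v+w)}(z-z^*).
\end{equation}
For a pair $\Theta=(f,g)$ of predictable fields, set
\[ \cS\Theta(t,x)=\int_0^t\!\!\int_QG(t-s,x,y)\big[f(s,y)\,F(ds,dy)+g(s,y)\,dy\,ds\big]. \]
Equation (\ref{spde}) means that $u=\cS\Phi$, where $\Phi(s,y)=(\sigma,b)(s,y,u(s,y))$. By the inequalities of Burkholder and Minkowski, for a deterministic kernel $k$,
\begin{equation}\label{bdg}
\Big\|\int\!\!\int_Qk\,[f\,F(ds,dy)+g\,dy\,ds]\Big\|_p^2\leq C\int\big\|\,k(s,\cdot)\,\|\Theta(s,\cdot)\|_p\big\|_{(\alpha)}^2\,ds .
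\end{equation}
The solution exists, is unique and satisfies (see \cite[Propositions 3.1 and 3.2]{MM})
\begin{equation}\label{holder}
\|u(z)\|_p\leq C,\qquad \|u(z)-u(z')\|_p\leq C\,\dist(z,z')^\beta .
\end{equation}

For $r=2^{-m}\leq1$, a \emph{cell} of size $r$ is the product of a dyadic interval of length $r^2$ and a dyadic cube of side $r$. Intervals are half-open, except those ending at $1$, so that these cells partition $[0,1]\times Q$. We denote by $\lfloor t\rfloor_r$ the left end of the interval of length $r^2$ containing $t$. For $K\subset[0,1]\times Q$, set
\[ \kappa(K)=\sup_r\ r^2\cdot\#\{\text{cells of size $r$ which meet }K\}. \]
In particular $\kappa(K)\leq1$ if $K$ is contained in a line $[0,1]\times\{y\}$.

\subsection{Algorithms and their cost}
An algorithm may draw random numbers independent of $F$, evaluate $\sigma$ and $b$ at a point, and \emph{observe} $F(k)$ for some $k\in\mathbb H$. Each choice may depend measurably on what has been seen before. The \emph{cost} is a deterministic bound on the total number of these actions and of elementary operations. The latter are real arithmetic operations, comparisons, integer parts, table look-ups, and evaluations of fixed special functions, namely the derivatives of $G$ and the functions $\Psi_i$ below.

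We use the following classical fact (see \cite[Chapter 6]{TWW}), which is proved by conditioning on one observation at a time.
\begin{quote}
(A) Adaptively chosen $k_1,\dots,k_N$ may be supposed orthonormal. The $F(k_i)$ are then independent standard Gaussian variables. Given these variables and the random numbers, $F$ is isonormal on $\{k_1,\dots,k_N\}^\perp$.
\end{quote}

Our scheme only makes very simple observations. Let $\psi_\lambda$, $\lambda=(i,m,k)$, $1\leq i<2^d$, $m\in\ZZ$, $k\in\ZZ^d$, be Meyer's orthonormal wavelet basis of $L^2(\RR^d)$ \cite{Me}. Its generators have smooth Fourier transforms with compact support not containing $0$. Hence
\[ e_\lambda(y):=c_0(-\Delta)^{-\varsigma/2}\psi_\lambda(y)=2^{m\alpha/2}\,\Psi_i(2^my-k) \]
with Schwartz functions $\Psi_i$. The processes $W_\lambda(t)=F(1_{[0,t]}\otimes c_0^{-1}(-\Delta)^{\varsigma/2}\psi_\lambda)$ are independent standard Brownian motions, and
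\[ \iint f\,F(ds,dy)=\sum_\lambda\int\langle f(s,\cdot),e_\lambda\rangle_{L^2}\,dW_\lambda(s). \]
We shall only observe vectors $(\int_Is^a\,dW_\lambda(s))_{0\leq a<\nu}$, where $\nu$ is fixed and $I$ is a dyadic interval whose length is at least a power of $\eps$. Such a vector can be simulated on demand in $O(\log\frac1\eps)$ operations, by Gaussian conditioning along the dyadic tree as in L\'evy's construction. Simulating the noise therefore does not change the exponents.

\subsection{Randomized discretization of the convolution}
Fix an integer $J>(2d+2)/\beta$ and set $\nu=(d+1)J$. Given a power of two $B\geq2$, let $r_j=B^{-j}$ and $\ell=r_J$.

We first truncate the noise. For $\lambda=(i,m,k)$, set $\tilde e_\lambda(y)=e_\lambda(y)$ if
\[ \ell^{2/\alpha}\leq2^m\leq\ell^{-1}\quad\text{and}\quad|2^my-k|\leq B, \]
and $\tilde e_\lambda(y)=0$ otherwise. Then $W^y=\sum_\lambda\tilde e_\lambda(y)W_\lambda$ has at most $CB^{d+1}$ terms, and it is a Brownian motion with variance parameter at most $C\ell^{-\alpha}$. Here and below $C$ may depend on $J$, but not on $B$.

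We next cut the past of a time $t$ at the points $t_j=(\lfloor t\rfloor_{r_j}-r_j^2)^+$, $0\leq j\leq J$. Then $0=t_0\leq\dots\leq t_J$, $t-t_J\leq2\ell^2$, and
\begin{equation}\label{lag}
r_j^2\leq t-s\leq2r_{j-1}^2\qquad\text{for }s\in[t_{j-1},t_j[ .
\end{equation}
Let $1\leq j\leq J$ and let $\Gamma$ be a cell of size $r_{j+1}$, with lower corner $(t_\Gamma,x_\Gamma)$. We attach to $\Gamma$:
\begin{itemize}
\item the interval $I_\Gamma=[t_{j-1},t_j[$, which is the same for all $(t,x)\in\Gamma$;
\item the box $Q_\Gamma=\{y\in Q:|y-x_\Gamma|_\infty\leq r_{j-2}\}$;
\item $N_j=(r_j/\ell)^2$ independent points $Y_i^\Gamma$, uniform on $Q_\Gamma$;
\item for $s\in I_\Gamma$, the Taylor polynomial $G_\Gamma(t,x,s,y)$ of degree $\nu-1$ of the function $(t,x,s)\mapsto G(t-s,x,y)$ at the point $(t_\Gamma,x_\Gamma,\lfloor s\rfloor_{r_{j+1}})$.
\end{itemize}
All sample points are mutually independent and independent of $F$. We add them to the initial $\sigma$-field. If $\Gamma_j$ is the cell of size $r_{j+1}$ containing $(t,x)$, set
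\begin{align}
\cS_B\Theta(t,x)&=\sum_{j=1}^J\frac1{N_j}\sum_{i=1}^{N_j}\zeta_{\Gamma_j}\big(t,x,Y_i^{\Gamma_j}\big),\label{SB}\\
\zeta_\Gamma(t,x,y)&=|Q_\Gamma|\int_{I_\Gamma}G_\Gamma(t,x,s,y)\big[f(s,y)\,dW^y(s)+g(s,y)\,ds\big].\nonumber
\end{align}
The $j$-th term of (\ref{SB}) is a polynomial in $(t,x)$ on each cell of size $r_{j+1}$.

\subsection{The multilevel scheme}
Let $M\geq2$ be a power of two and $h_l=M^{-Jl}$. For $0\leq l<n$, let $\cS^{n,l}$ be a copy of $\cS_B$ with $B=M^{n-l}$. Different copies use independent sample points and the same noise. Set $U_0=0$, $\Phi_{-1}=0$, and
\begin{equation}\label{scheme}
\Phi_l(s,y)=(\sigma,b)\big(\lfloor s\rfloor_{h_l},y,U_l(\lfloor s\rfloor_{h_l},y)\big),\qquad
U_n=\sum_{l=0}^{n-1}\cS^{n,l}(\Phi_l-\Phi_{l-1}).
\end{equation}
These adapted fields are defined on the whole of $[0,1]\times Q$, but they are evaluated only where the recursion requires it. A sample point is drawn when it is first needed, and is then stored.

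\section{Convergence and complexity results}\label{results}
\begin{Th}\label{upper}
Let $d\geq2$, $p\geq2$ and $\delta>0$. There exist $J$, $M$ and $C$ with the following property. For every $\eps\in\,]0,\frac12[$ there is an integer $n$ such that, for all $(\sigma,b)\in\CC_L$,
\[ \sup_{(t,x)\in[0,1]\times Q}\|u(t,x)-U_n(t,x)\|_p\leq C\eps , \]
and the values of $U_n$ on any finite set $K$ can be computed at a cost at most
\[ C\big(\#K\,\log(1/\eps)+\kappa(K)\,\eps^{-2/\beta-\delta}\big). \]
\end{Th}
{\bf Proof:} Choose $J$ so large that
\begin{equation}\label{J}
\frac{2J+d+8}{\beta J-2d-2}\leq\frac2\beta+\delta .
\end{equation}

\noindent{\bf Estimate of the cost.} We show by induction that, for $M$ and $C_*$ large enough, the $h_l^{-2}$ values of $\Phi_l(\cdot,y)$ on any line can be computed at a cost at most $w_l=C_*M^{(2J+d+8)l}$. This is clear for $l=0$. Suppose that it holds for all $l<n$, and consider $\cS^{n,l}(\Phi_l-\Phi_{l-1})$ on $K$, with $B=M^{n-l}$.

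The number of pairs $(\Gamma,i)$ such that $\Gamma$ meets $K$ is at most
\[ \sum_{j=1}^J\kappa(K)\,r_{j+1}^{-2}N_j=J\,\kappa(K)\,B^{2J+2}. \]
For each pair, compute $\Phi_l$ and $\Phi_{l-1}$ on the line through $Y_i^\Gamma$, at a cost at most $2w_l$. Divide $I_\Gamma$ into dyadic intervals of length $(h_l\wedge r_{j+1})^2$; there are at most $2B^4h_l^{-2}$ of them. On each one, $\Phi_l-\Phi_{l-1}$ is constant and $G_\Gamma$ is a polynomial in $(t,x,s)$. The coefficients of the polynomial $\zeta_\Gamma(\cdot,\cdot,Y_i^\Gamma)$ are thus obtained at the further cost $CB^{d+5}h_l^{-2}\leq CB^{d+5}w_l$. After summing these coefficients over $i$, each point of $K$ requires a bounded number of operations. Hence $U_n$ is computed on $K$ at a cost at most
\begin{equation}\label{cost}
Cn\,\#K+C\kappa(K)\sum_{l=0}^{n-1}M^{(2J+d+7)(n-l)}w_l\leq Cn\,\#K+\frac{C}{M-1}\,\kappa(K)\,w_n ,
\end{equation}
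where $C$ depends neither on $M$ nor on $C_*$. Fix $M\geq2C+1$. For the time grid of a line we have $\#K=M^{2Jn}$ and $\kappa(K)\leq1$, and (\ref{cost}) closes the induction if $C_*$ is large.

\smallskip
\noindent{\bf Estimate of the error.} Let $\rho=M^{2d+2-\beta J}<1$. For $\mu\geq1$, set $[\Theta]_\mu=\sup_{t,x}e^{-\mu t}\|\Theta(t,x)\|_p$. By (\ref{gauss}) and (\ref{bdg}), $[\cS\Theta]_\mu\leq C\mu^{-\beta/2}[\Theta]_\mu$. The sample points of $\cS^{n,l}$ are independent of $(F,\Phi_l,\Phi_{l-1})$. Lemma \ref{conv} therefore gives, for $m=n-l$,
\[ \big[(\cS^{n,l}-\cS)(\Phi_l-\Phi_{l-1})\big]_\mu\leq\theta_m(\mu)\,\rho^m\,[\Phi_l-\Phi_{l-1}]_\mu , \]
where
\[ \theta_m(\mu)=\min\Big\{CM^{-m},\ C_m\big(\mu^{-\beta/2}+e^{-\mu M^{-2Jm}}\big)\Big\}. \]
By dominated convergence, $\sum_{m\geq1}\theta_m(\mu)\to0$ as $\mu\to\infty$.

Let $E_l=[\Phi_l-\Phi]_\mu$. By (\ref{lip}) and (\ref{holder}), $E_{-1}+E_0\leq C$ and $E_n\leq2L[U_n-u]_\mu+Ch_n^\beta$. Moreover $h_n^\beta\leq\rho^n$, and
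\[ U_n-u=\cS(\Phi_{n-1}-\Phi)+\sum_{l=0}^{n-1}(\cS^{n,l}-\cS)(\Phi_l-\Phi_{l-1}). \]
If $E_l\leq A\rho^l$ for $-1\leq l<n$, it follows that
\[ [U_n-u]_\mu\leq A\rho^{n}\cdot\frac1\rho\Big(C\mu^{-\beta/2}+2\sum_{m\geq1}\theta_m(\mu)\Big)\leq\frac{A\rho^n}{4L}, \]
provided $\mu$ is large enough, independently of $n$ and $A$. Then $E_n\leq(A/2+C)\rho^n\leq A\rho^n$ for large $A$. By induction, $\sup_z\|U_n(z)-u(z)\|_p\leq Ae^\mu\rho^n$ for every $n\geq1$. Take the least $n$ such that $\rho^n\leq\eps$. Then (\ref{J}) gives $w_n\leq C\eps^{-2/\beta-\delta}$, and (\ref{cost}) is the required bound. \qquad$\Box$

\medskip
The next result gives the corresponding lower bounds. Parts (ii) and (iii) use the classical bump function arguments of complexity theory \cite{TWW}.
\begin{Th}\label{lower}
Let $d\geq1$, and let $\hat u$ be the output of an algorithm.\\
(i) Let $\sigma=1$, $b=0$, and let $Q'$ be a compact subset of the interior of $Q$. Suppose that the points of $K\subset[\frac12,1]\times Q'$ are at mutual distance $\dist$ at least $h$, where $0<h\leq1$. If at most $\#K/2$ observations are made, then $\max_{z\in K}\|u(z)-\hat u(z)\|_2\geq c\,h^\beta$.\\
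(ii) If $\sigma$ is evaluated at most $N$ times, then $\sup_{\CC_L}\|u(1,x_0)-\hat u\|_2\geq c\,N^{-\beta/2}$.\\
(iii) If $b(z,v)$ is only evaluated for $z$ in a prescribed set of $N$ points, then $\sup_{\CC_L}\|u(1,x_0)-\hat u\|_2\geq c\,N^{-\beta/(d+2)}$.
\end{Th}
{\bf Proof:} (i) Let $z_i=(t_i,x_i)$ be the points of $K$, and let $\chi$ be smooth with $\chi(0)=1$. Given $a\in\RR^K$, set
\[ w(t,x)=\sum_ia_i\,\chi\Big(\frac{t-t_i}{h^2},\frac{x-x_i}h\Big),\qquad k=(\partial_t-\Delta)w . \]
If the support of $\chi$ is small enough, the terms have disjoint supports, away from $t=0$ and from $\partial Q$. For every integer $m\geq0$, $\|\nabla_x^mk\|_{L^2}^2\leq Ch^{d-2-2m}|a|^2$. By interpolation, $\int\|k(t)\|_{\dot H^\varsigma}^2dt\leq Ch^{-2\beta}|a|^2$. Duhamel's formula and duality give
\[ |a|^2=\sum_ia_i\int_0^{t_i}\!\!\int_QG(t_i-s,x_i,y)k(s,y)\,dy\,ds\leq C\Big\|\sum_ia_iu(z_i)\Big\|_2\,h^{-\beta}|a| . \]
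Thus the covariance form of $(u(z_i))_i$ is at least $ch^{2\beta}|a|^2$. By (A), its conditional covariance form given the observations is unchanged on a subspace of dimension at least $\#K/2$. The trace of the latter form is therefore at least $ch^{2\beta}\#K/2$, and so is $\sum_i\|u(z_i)-\hat u(z_i)\|_2^2$.

(ii) Let $m=4N$, let $\chi\neq0$ be smooth and supported in $]0,1[$, and take
\[ b=0,\qquad\sigma(t)=c\,m^{-\beta/2}\sum_{i=0}^{m-1}\epsilon_i\,\chi(mt-i), \]
with independent uniform signs $\epsilon_i$. For small $c$ this pair belongs to $\CC_L$. We have $u(1,x_0)=\sum\epsilon_i\xi_i$, where the $\xi_i$ are independent centered Gaussian variables. Their variances are at least $cm^{-1-\beta}$, since $\|G(v,x_0,\cdot)\|_{(\alpha)}\geq c\int G(v,x_0,y)dy\geq c$ for $v\leq1$. An evaluation of $\sigma$ reveals at most one sign. Given $F$, the random numbers and the revealed signs, the other signs remain independent and uniform. For small $c'$, with probability at least $1/2$, at least $2N$ of the $\xi_i^2$ exceed $c'm^{-1-\beta}$, and at least $N$ of these have a hidden sign. The squared error, averaged over the signs, is thus at least $cN^{-\beta}$.

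(iii) Let $Z$ be the prescribed set. The algorithm does not distinguish the two equations with $\sigma=0$ and $b=\pm c\,\dist(\cdot,Z)^\beta$. On at least half of $[0,\frac12]\times[\frac14,\frac34]^d$ we have $\dist(\cdot,Z)\geq cN^{-1/(d+2)}$, and $G(1-s,x_0,y)\geq c$ there. Hence the two values of $u(1,x_0)$ differ by at least $cN^{-\beta/(d+2)}$. \qquad$\Box$

\medskip
For $\Sigma\subset[0,1]\times Q$, let $\mathrm{cost}(\eps,\Sigma)$ be the least cost of an algorithm which returns a function $\hat u$ on $\Sigma$ with $\sup_{z\in\Sigma}\|u(z)-\hat u(z)\|_2\leq\eps$ for all $(\sigma,b)\in\CC_L$. In the upper bound below $\hat u$ is a step function given by its values. The lower bound holds for any representation of $\hat u$.
\begin{cor}\label{complexity}
Let $d\geq2$. Set $k=2$ if $\Sigma=\{(1,x_0)\}$ or $\Sigma=[0,1]\times\{x_0\}$, $k=d$ if $\Sigma=\{1\}\times Q$, and $k=d+2$ if $\Sigma=[0,1]\times Q$. For every $\delta>0$ and all small $\eps$,
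\[ c\,\eps^{-k/\beta}\leq\mathrm{cost}(\eps,\Sigma)\leq C_\delta\,\eps^{-k/\beta-\delta}. \]
\end{cor}
{\bf Proof:} Take a dyadic $h$ with $h^\beta$ comparable to a small multiple of $\eps$. Let $K$ contain one point of $\Sigma$ in each cell of size $h$ meeting $\Sigma$. Since $k\geq2$, we have $\#K\leq h^{-k}$ and $\kappa(K)\leq h^{2-k}$. Theorem \ref{upper} and (\ref{holder}) give the upper bound. The lower bound follows from Theorem \ref{lower}(ii) for a single point. In the other cases, apply Theorem \ref{lower}(i) to a grid of $\Sigma$ with $h^\beta$ equal to a large multiple of $\eps$. \qquad$\Box$

\medskip
We now adopt the point of view of \cite{DG}: the coefficients are known, and only the observations of the noise are counted.
\begin{Th}\label{info}
Let $d\geq1$ and $X=u(1,x_0)$.\\
(i) For every $N\geq1$ there is a subspace $V_N\subset\mathbb H$ of dimension at most $N$ such that, for all $(\sigma,b)\in\CC_L$ which do not depend on $t$,
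\[ \big\|X-\E\big(X\,|\,F(k),\ k\in V_N\big)\big\|_2\leq C\,N^{-\gamma}. \]
(ii) If $\sigma(v)=1+v$ and $b=0$, the output $\hat X$ of any algorithm making at most $N$ observations satisfies $\|X-\hat X\|_2\geq c\,N^{-\gamma}$.
\end{Th}
For $d=1$ we have $1/\gamma>2/\beta$, so that Theorem \ref{upper} is false in that dimension. For $d=2$ the two exponents coincide. For $d\geq3$ and time-independent coefficients, the exponent of the total cost of one value lies between $1/\gamma$ and $2/\beta$. We do not determine it, nor the corresponding exponent for $d=1$.

\medskip
\noindent{\bf Proof of (i):} The space $V_N$ will not depend on the coefficients. Mollifying $\sigma$ and $b$ in $v$ preserves (\ref{lip}) with $2L$ in place of $L$, and the solutions converge in $L^2(\Omega)$. We may therefore suppose that $\sigma$ and $b$ are smooth in $v$. Let $D$ be the Malliavin derivative and $P_V$ the orthogonal projection on a finite-dimensional subspace $V$ of $\mathbb H$. The Gaussian Poincar\'e inequality, applied on $V^\perp$, gives
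\begin{equation}\label{poincare}
\big\|X-\E(X\,|\,F(k),k\in V)\big\|_2^2\leq\E\|DX-P_VDX\|_{\mathbb H}^2 .
\end{equation}
For a cell $\Gamma=I\times Q'$ of size $\ell$, set
\[ R_\Gamma=\ell+\dist\big(\Gamma,(1,x_0)\big),\qquad \omega_\Gamma=\ell^{\,d+2-\alpha}R_\Gamma^{-d-\beta}. \]
Given $\theta>0$, let $n_\Gamma=\lfloor\omega_\Gamma/\theta\rfloor$. Let $V$ be spanned by the functions $1_{I'}\otimes\psi$, where $\Gamma$ runs over the cells of all sizes with $n_\Gamma\geq1$, $I'$ over the $n_\Gamma$ equal subintervals of $I$, and $\psi$ over the functions attached to $Q'$ in Lemma \ref{alpert}. Expand $D_{t,\cdot}X$ in that basis, and replace each coefficient by its averages over the intervals $I'$, or by $0$ if $n_\Gamma=0$. Lemma \ref{alpert} and Lemma \ref{cell}, applied with $\phi=c\,\ell^{-d/2}\psi$, give
\begin{equation}\label{sums}
\dim V\leq C\sum_\Gamma n_\Gamma,\qquad \E\|DX-P_VDX\|_{\mathbb H}^2\leq C\sum_\Gamma(1+n_\Gamma)^{-\eta}\,\omega_\Gamma^2 ,
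\end{equation}
where $\eta=1-\alpha\beta/(d+2)$. We have used $2\varsigma+d+2+2\beta=2(d+2-\alpha)$.

Let $p_0=(d+2)/(d+2-\alpha)$, so that $1<2-\eta<p_0<2$. For dyadic $R\leq C$, at most $C(R/\ell)^{d+2}$ cells of size $\ell$ satisfy $R\leq R_\Gamma<2R$. If one of them has $\omega_\Gamma\geq\theta$, then $\ell^{d+2}\geq(\theta R^{d+\beta})^{p_0}$. Summing over $\ell$ and then over $R$, we get for every $\theta>0$
\[ \#\{\Gamma:\omega_\Gamma\geq\theta\}\leq C\theta^{-p_0}\sum_RR^{\,d+2-p_0(d+\beta)}=C\theta^{-p_0}\sum_RR^{\,p_0\beta}\leq C\theta^{-p_0}. \]
Grouping the cells according to the dyadic size of $\omega_\Gamma/\theta$, we bound the two sums in (\ref{sums}) by $C\theta^{-p_0}$ and $C\theta^{2-p_0}$. Since $1/p_0-1/2=\gamma$, it suffices to take $\theta=CN^{-1/p_0}$.

\medskip
\noindent{\bf Proof of (ii):} As in \cite{DG}, the obstruction is quadratic in the noise. Let $\ell=2^{-m}$ be small. Consider the variables $\xi=\ell^{-1}\int_IdW_\lambda$, where $I=[t_I,t_I+\ell^2[\,\subset[0,\frac12]$ is dyadic and $\lambda=(1,m,k)$ with $k\ell\in[\frac14,\frac34]^d$. They form a standard Gaussian vector $(\xi_1,\dots,\xi_n)$, with $n$ comparable to $\ell^{-d-2}$. Set $S=(2n)^{-1/2}\sum(\xi_i^2-1)$, so that $\|S\|_2=1$.

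We have $\xi^2-1=2\ell^{-2}\int_I(W_\lambda(t)-W_\lambda(t_I))\,dW_\lambda(t)$ and $\E u=0$. Two applications of the It\^o isometry show that $\E(X(\xi^2-1))$ equals
\[ \frac2{\ell^2}\int_Idt\int_{t_I}^tds\iint_{Q^2}G(1-t,x_0,y)\,e_\lambda(y)\,G(t-s,y,z)\,e_\lambda(z)\,dy\,dz . \]
As $\ell\to0$, the kernel $\ell^dG(\ell^2v,k\ell+\ell y,k\ell+\ell z)$ converges to the heat kernel of $\RR^d$, uniformly in $k$, and is dominated by $Cq_v(y-z)$. Moreover $G(1-t,x_0,y)$ is bounded and Lipschitz for $t\leq\frac12$. Hence, uniformly in $I$ and $k$,
\[ \E\big(X(\xi^2-1)\big)=2\ell^{\,d+2-\alpha}\big(c_\Psi\,G(1-t_I,x_0,k\ell)+o(1)\big), \]
where $c_\Psi=\int_0^1\int_0^t\langle\Psi_1,e^{(t-s)\Delta}\Psi_1\rangle\,ds\,dt>0$. For small $\ell$ we obtain
\begin{equation}\label{corr}
\E(XS)\geq c\,\sqrt n\,\ell^{\,d+2-\alpha}\geq c\,n^{-\gamma}.
\end{equation}

On the other hand, if $Z$ is the output of an algorithm making $j\leq n$ observations, then
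\begin{equation}\label{bern}
|\E(ZS)|\leq\|Z\|_2\,\sqrt{j/n}.
\end{equation}
Indeed, give the algorithm the part of $F$ orthogonal to $\xi_1,\dots,\xi_n$ for free. Its observations reduce to $j$ adaptive observations of the vector $(\xi_i)$. By (A), the conditional expectation of $S$ given all this information is $(2n)^{-1/2}\sum_{i\leq j}(\tilde\xi_i^2-1)$, with independent standard Gaussian variables $\tilde\xi_i$. Its norm is $\sqrt{j/n}$.

We may suppose that $N=2^{i_0}$. Let $X_i=\E(X\,|\,F(k),k\in V_{2^i})$, and write
\[ X=X_0+\sum_{i=1}^{i_0}(X_i-X_{i-1})+(\hat X-X_{i_0})+(X-\hat X). \]
For $n\geq2N$, apply (\ref{bern}) and part (i) to all the terms but the last. Since $\gamma<\frac12$, (\ref{corr}) gives
\[ c\,n^{-\gamma}\leq C\sum_{i=0}^{i_0}2^{-i\gamma}\Big(\frac{2^i}n\Big)^{1/2}+2\|X-\hat X\|_2\leq C\,n^{-\gamma}\Big(\frac Nn\Big)^{\frac12-\gamma}+2\|X-\hat X\|_2 . \]
Choose $\ell$ so that $n/N$ is large and bounded. The result follows. \qquad$\Box$

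\section{Refined estimates of convolutions and derivatives}\label{refined}
We first compare $\cS_B$ with $\cS$. This is where the hypothesis $d\geq2$ enters Theorem \ref{upper}.
\begin{lemma}\label{conv}
Let $d\geq2$, $\ell=B^{-J}$, and let $\Theta$ be a predictable pair, constant in time on the intervals of a dyadic grid, such that $(F,\Theta)$ is independent of the sample points of $\cS_B$. Set $H(t)=\sup_{s\leq t,\,y\in Q}\|\Theta(s,y)\|_p$, and $H(t)=0$ for $t<0$. Then
\[ \|(\cS_B-\cS)\Theta(t,x)\|_p\leq C\,B^{2d+1}\ell^\beta\,H(t),\qquad \|\cS_B\Theta(t,x)\|_p\leq C_B\,H(t-\ell^2). \]
\end{lemma}
{\bf Proof:} Let $\Gamma=\Gamma_j$ and $s\in I_\Gamma$. In the Taylor expansion defining $G_\Gamma$, the time increments are at most $r_j^2B^{-2}$ and the space increment is at most $Cr_jB^{-1}$. By (\ref{gauss}) and (\ref{lag}),
\[ |G_\Gamma|\leq Cr_j^{-d},\qquad|G-G_\Gamma|\leq Cr_j^{-d}B^{-\nu}\leq C\ell . \]
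If $y\notin Q_\Gamma$, then $|x-y|\geq Br_{j-1}/2$, and $G\leq Cr_j^{-d}e^{-B^2/64}\leq C\ell$. Hence
\begin{equation}\label{kernel}
|G(t-s,x,y)-1_{Q_\Gamma}(y)\,G_\Gamma(t,x,s,y)|\leq C\ell\qquad\text{for all }y\in Q .
\end{equation}
For fixed $y$, Burkholder's inequality gives
\[ \|\zeta_\Gamma(t,x,y)\|_p\leq C\,|Q_\Gamma|\,r_j^{-d}\,|I_\Gamma|^{1/2}\ell^{-\alpha/2}H(t-\ell^2)\leq CB^{2d+1}r_j\,\ell^{-\alpha/2}H(t-\ell^2). \]
This proves the second assertion. For the first one, we may suppose that $H(t)=1$.

\smallskip
\noindent{\bf Sampling error.} Let $\E_Y$ be the expectation over the sample points. Given $(F,\Theta)$, the variables $\zeta_\Gamma(t,x,Y_i^\Gamma)$ are independent and identically distributed. The Marcinkiewicz--Zygmund inequality yields
\[ \|(\cS_B\Theta-\E_Y\cS_B\Theta)(t,x)\|_p\leq C\sum_{j=1}^JN_j^{-1/2}B^{2d+1}r_j\,\ell^{-\alpha/2}\leq CB^{2d+1}\ell^\beta . \]

\noindent{\bf Bias.} We have
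\[ \E_Y\cS_B\Theta(t,x)=\sum_{j=1}^J\int_{Q_{\Gamma_j}}dy\int_{I_{\Gamma_j}}G_{\Gamma_j}(t,x,s,y)\big[f(s,y)\,dW^y(s)+g(s,y)\,ds\big]. \]
By (\ref{kernel}), replacing $1_{Q_{\Gamma_j}}G_{\Gamma_j}$ by $G$ changes this by at most $C\ell\cdot\ell^{-\alpha/2}=C\ell^\beta$ in $L^p$. By (\ref{bdg}), the contribution of $[t_J,t]$ to $\cS\Theta(t,x)$ is also at most $C\ell^\beta$. It remains to bound
\[ T=\sum_\lambda\int_0^{t_J}\big\langle G(t-s,x,\cdot)f(s,\cdot),\,e_\lambda-\tilde e_\lambda\big\rangle\,dW_\lambda(s). \]
Set $k(y,z)=\sum_\lambda|e_\lambda-\tilde e_\lambda|(y)\,|e_\lambda-\tilde e_\lambda|(z)$. The levels $2^m<\ell^{2/\alpha}$ contribute at most $C\ell^2$ to $k$. So do the levels $\ell^{2/\alpha}\leq2^m\leq\ell^{-1}$, because the $\Psi_i$ decay faster than any power. Thus
\[ k(y,z)\leq C\ell^2+C\sum_{2^m>1/\ell}2^{m\alpha}(1+2^m|y-z|)^{-d-1}. \]
The inequalities of Burkholder and Minkowski now give
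\begin{align*}
\|T\|_p^2&\leq C\int_0^1\!\!\iint q_v(x-y)\,q_v(x-z)\,k(y,z)\,dy\,dz\,dv\\
&\leq C\ell^2+C\sum_{2^m>1/\ell}2^{m\alpha}\int_0^1\min\{1,(4^mv)^{-d/2}\}\,dv .
\end{align*}
Since $d\geq2$, the last integral is at most $Cm\,4^{-m}$. Hence $\|T\|_p^2\leq C\ell^{2\beta}\log(1/\ell)\leq CB\ell^{2\beta}$. \qquad$\Box$

\medskip
In the rest of this section, $\sigma$ and $b$ do not depend on $t$ and are smooth in $v$, and $(\FF_t)$ is the filtration of $F$ alone. The constants depend on the coefficients only through $L$. Set
\[ \sigma_t(y)=\sigma(y,u(t,y)),\qquad \vartheta=\frac{\alpha\beta}{d+2},\qquad\eta=1-\vartheta , \]
so that $\vartheta<\frac\alpha2<\eta$. For a field $\xi(v,x)$ adapted to $(\FF_{t+v})$, let
\[ \mathcal L_t\xi(v,x)=\int_0^v\!\!\int_QG(v-w,x,z)\,\xi(w,z)\big[\sigma'\,F(t+dw,dz)+b'\,dz\,dw\big], \]
where $\sigma'$ and $b'$ are the derivatives in the last variable, evaluated at $(z,u(t+w,z))$. As usual (see \cite{N,CKNP}), differentiating the Picard iterates shows that $u(t+v,x)\in\mathbb D^{1,2}$, and that $\xi(v,x)=D_{t,y}u(t+v,x)$ solves $\xi=G(\cdot,\cdot,y)\sigma_t(y)+\mathcal L_t\xi$. Lemma \ref{dom} with $a=0$ gives the analogue on $Q$ of the estimate of \cite[Theorem 6.4]{CKNP}:
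\begin{equation}\label{Du}
\|D_{t,y}u(t+v,x)\|_2\leq C\,q_v(x-y).
\end{equation}

The next lemma implies that space averages of $\sigma_t$ are more regular in time than its point values.
\begin{lemma}\label{decor}
Let $0<t<t+\tau\leq1$ and $g=\sigma_{t+\tau}-\sigma_t$. For $x\neq x'$ in $Q$,
\[ |\E(g(x)g(x'))|\leq C\big(\tau^\eta\,|x-x'|^{-\alpha+2\vartheta}+\tau\,t^{-\alpha/2}\big). \]
\end{lemma}
{\bf Proof:} Let $\varrho=|x-x'|$. By (\ref{holder}), $\|g(x)\|_2^2\leq C\tau^\beta$, which settles the case $\varrho^2\leq\tau$. Suppose that $\varrho^2>\tau$.

\smallskip
\noindent{\bf Step 1.} We prove that
\begin{equation}\label{markov}
\|\E(g(x)\,|\,\FF_{t-v})\|_2^2\leq C\,\tau\,v^{-\alpha/2},\qquad0<v\leq t .
\end{equation}
Let $r=t-v$. Let $u^1$ and $u^2$ solve (\ref{spde}) with initial values $u(r+\tau,\cdot)$ and $u(r,\cdot)$, and with a common noise independent of $F$. Since the equation is autonomous, the Markov property gives
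\[ \E(g(x)\,|\,\FF_r)=\E\big(\sigma(x,u^1(v,x))-\sigma(x,u^2(v,x))\,\big|\,\FF_r\big). \]
By (\ref{gauss}), $\|G(s+\tau,y,\cdot)-G(s,y,\cdot)\|_{(\alpha)}^2\leq C\tau s^{-1-\alpha/2}$. The equation $u=\cS\Phi$, the semigroup property and (\ref{bdg}) yield, for $0<w\leq v$,
\[ \big\|G_w\big(u(r+\tau)-u(r)\big)(y)\big\|_2^2\leq C\int_w^{w+\tau}s^{-\alpha/2}ds+C\tau\int_w^\infty s^{-1-\alpha/2}ds\leq C\tau w^{-\alpha/2}. \]
The bounded function $e(w)=\sup_y\|u^1(w,y)-u^2(w,y)\|_2^2$ therefore satisfies
\[ e(w)\leq C\tau w^{-\alpha/2}+C\int_0^w(w-s)^{-\alpha/2}e(s)\,ds . \]
Iterating this inequality gives $e(w)\leq C\tau w^{-\alpha/2}$, and (\ref{markov}) follows.

\smallskip
\noindent{\bf Step 2.} By the Clark--Ocone formula, $g(x)=\E g(x)+\iint h_x(r,y)F(dr,dy)$, and (\ref{Du}) gives
\begin{equation}\label{hx}
\|h_x(r,y)\|_2\leq C\big(q_{t+\tau-r}(x-y)+1_{\{r<t\}}\,q_{t-r}(x-y)\big),\qquad r<t+\tau .
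\end{equation}
Let $v_k=2^k\tau$. Partition $[0,t+\tau]$ by the intervals $I_0=[t-\tau,t+\tau]$ and $I_k=[t-v_k,t-v_{k-1}[$, $k\geq1$, intersected with $\RR_+$. Then
\[ \E(g(x)g(x'))=\E g(x)\,\E g(x')+\sum_{k\geq0}T_k,\qquad T_k=\E\int_{I_k}\langle h_x(r),h_{x'}(r)\rangle_\HH\,dr . \]
By (\ref{markov}) with $v=t$, the first term is bounded by $C\tau t^{-\alpha/2}$. Using (\ref{holder}) for $k=0$ and (\ref{markov}) for $k\geq1$, we also have
\begin{equation}\label{mk}
\sup_{x\in Q}\E\int_{I_k}\|h_x(r)\|_\HH^2\,dr\leq C\tau v_k^{-\alpha/2}.
\end{equation}
Set $R=(\varrho^2/\tau)^{\vartheta/4}$ and $a_k=R\sqrt{v_k}$. By (\ref{mk}) and Schwarz's inequality, the sum of the $|T_k|$ with $a_k\geq\varrho/8$ is at most $C\tau(R/\varrho)^\alpha$.

Suppose now that $a=a_k<\varrho/8$. Let $0\leq\chi\leq1$ be smooth, equal to $1$ on the unit ball and supported in the ball of radius $2$. Set
\[ \Lambda(y,z)=\chi\Big(\frac{y-x}a\Big)\chi\Big(\frac{z-x'}a\Big)|y-z|^{-\alpha}. \]
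On its support $|y-z|\geq\varrho/2$. The functions $(y,z)\mapsto\varrho^\alpha\Lambda(x+ay,x'+az)$ are therefore supported in a fixed compact set and have uniformly bounded derivatives of every order. By scaling, the norm of $\Lambda$ in the Hilbert space $\dot H^\varsigma\otimes\dot H^\varsigma$ is at most $C\varrho^{-\alpha}a^{d-2\varsigma}=C(a/\varrho)^\alpha$. Hence
\[ \Big|\iint h_x(r,y)\Lambda(y,z)h_{x'}(r,z)\,dy\,dz\Big|\leq C(a/\varrho)^\alpha\,\|h_x(r)\|_\HH\|h_{x'}(r)\|_\HH . \]
By (\ref{mk}), $\Lambda$ contributes at most $C\tau(R/\varrho)^\alpha$ to $|T_k|$. The remaining kernel $|y-z|^{-\alpha}-\Lambda(y,z)$ vanishes unless $|y-x|\geq a$ or $|z-x'|\geq a$. For $w\leq2v_k$ and $|y|\geq a$ we have $q_w(y)\leq Ce^{-R^2/32}q_{2w}(y)$. By (\ref{hx}), this kernel contributes at most
\[ Ce^{-R^2/32}\int_0^{2v_k}w^{-\alpha/2}dw\leq Ce^{-R^2/32}\varrho^{2-\alpha}\leq C\tau\varrho^{-\alpha}. \]
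At most $\log_2(\varrho^2/\tau)$ indices satisfy $a_k<\varrho/8$. Thus
\[ \sum_k|T_k|\leq C\tau\varrho^{-\alpha}R^\alpha\big(1+\log(\varrho^2/\tau)\big)\leq C\tau\varrho^{-\alpha}(\varrho^2/\tau)^\vartheta .\qquad\Box \]

We can now estimate the coefficients of $DX$, where $X=u(1,x_0)$.
\begin{lemma}\label{cell}
Let $\Gamma=I\times Q'$ be a cell of size $\ell$. Let $\phi$ be supported in $Q'$, with $|\phi|\leq\ell^{-d}$, and with $\int\phi=0$ if $\ell<1$. Set $Z(t)=\int D_{t,y}X\,\phi(y)\,dy$. Let $Z_n$ be obtained by averaging $Z$ over $n$ equal subintervals of $I$, and let $Z_0=0$. Then, for $n\geq0$,
\[ \E\int_I|Z(t)-Z_n(t)|^2dt\leq C\,(1+n)^{-\eta}\,\ell^{2+2\beta}R_\Gamma^{-2d-2\beta}. \]
\end{lemma}
{\bf Proof:} Fix $y_0\in Q'$ and set $\bar q_v(x)=q_{v+2\ell^2}(x-y_0)$. Note that $|\phi|\leq Cq_{\ell^2}(\cdot-y_0)$, and that $q_{v+a}(\cdot-y_0)\leq C\bar q_v$ for $\ell^2\leq a\leq2\ell^2$. Let
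\begin{equation}\label{Al}
A_\ell(v)=\ell^{2\beta}+\min\{(\ell^2/v)^\eta,\ \ell^2/v\}.
\end{equation}
The field $\xi^t(v,x)=\int D_{t,y}u(t+v,x)\phi(y)dy$ solves $\xi^t=G_\cdot(\sigma_t\phi)+\mathcal L_t\xi^t$, and $Z(t)=\xi^t(1-t,x_0)$. By (\ref{Du}),
\begin{equation}\label{crude}
\|\xi^t(v,x)\|_2\leq C\,q_{v+\ell^2}(x-y_0).
\end{equation}

\noindent{\bf Size of $Z$.} We claim that $\|G_v(\sigma_t\phi)(x)\|_2^2\leq CA_\ell(v)\bar q_v(x)^2$. For $v\leq\ell^2$ this is clear, since $A_\ell(v)\geq1$. For $v>\ell^2$, use $\|\sigma_t(y)-\sigma_t(y_0)\|_2\leq C\ell^\beta$ on $Q'$, together with the bound $|G_v\phi|\leq C\ell v^{-1/2}\bar q_v$, which follows from $\int\phi=0$ and (\ref{gauss}). Lemma \ref{dom} then gives
\begin{equation}\label{size}
\|Z(t)\|_2^2\leq C\,A_\ell(1-t)\,\bar q_{1-t}(x_0)^2 .
\end{equation}

\noindent{\bf Increments of $Z$.} Let $0<t<t'=t+\tau<1$, with $\tau\leq\ell^2$. The field $\xi(v,x)=\xi^{t'}(v,x)-\xi^t(v+\tau,x)$ solves $\xi=S_1+S_2-S_3+\mathcal L_{t'}\xi$, where
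\begin{align*}
S_1&=G_v\big((\sigma_{t'}-\sigma_t)\phi\big),\qquad S_2=(G_v-G_{v+\tau})(\sigma_t\phi),\\
S_3&=\int_0^\tau\!\!\int_QG(v+\tau-w,x,z)\,\xi^t(w,z)\big[\sigma'\,F(t+dw,dz)+b'\,dz\,dw\big].
\end{align*}
By (\ref{bridge}), $|G(v,x,\cdot)\phi|$ is at most $C\bar q_v(x)$ times a Gaussian density whose variance is comparable to $v\wedge\ell^2$. Lemma \ref{decor} therefore gives
\[ \|S_1\|_2^2\leq C\big(\tau^\eta(v\wedge\ell^2)^{-\alpha/2+\vartheta}+\tau t^{-\alpha/2}\big)\,\bar q_v^2 . \]
By (\ref{gauss}), $\|S_2\|_2^2\leq C\min\{1,\tau/v\}^2\,\bar q_v^2$. By (\ref{bdg}), (\ref{crude}) and (\ref{bridge}), $\|S_3\|_2^2\leq C\tau(v\wedge\ell^2)^{-\alpha/2}\,\bar q_v^2$. Since $\frac\alpha2<\eta<1$, each of these three bounds is at most
\[ C(\tau/\ell^2)^\eta\big(1+(\ell^2/t)^{\alpha/2}\big)A_\ell(v)\,\bar q_v^2 . \]
By Lemma \ref{dom}, whose uniqueness statement applies because of (\ref{crude}),
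\begin{equation}\label{incr}
\|Z(t')-Z(t)\|_2^2\leq C(\tau/\ell^2)^\eta\big(1+(\ell^2/t)^{\alpha/2}\big)A_\ell(1-t')\,\bar q_{1-t'}(x_0)^2 .
\end{equation}

\noindent{\bf Conclusion.} For $v\leq1$ we have $A_\ell(v)\leq C(1+(\ell^2/v)^\eta)\,\ell^{2\beta}(v+2\ell^2)^{-\beta}$. Moreover $w^{-\beta}q_w(z)^2\leq C(\sqrt w+|z|)^{-2d-2\beta}$. Thus, for $t\in I$,
\[ A_\ell(1-t)\,\bar q_{1-t}(x_0)^2\leq C\Big(1+\Big(\frac{\ell^2}{1-t}\Big)^\eta\Big)\ell^{2\beta}R_\Gamma^{-2d-2\beta}. \]
The factors $1+(\ell^2/t)^{\alpha/2}$ and $1+(\ell^2/(1-t))^\eta$ have integrals at most $C\ell^2$ over $I$. For $n\leq2$ the lemma follows from (\ref{size}). For $n\geq3$, one of the two factors is bounded by a constant on each subinterval $I'$. It then suffices to insert (\ref{incr}), with $\tau\leq\ell^2/n$, in the identity
\[ \int_{I'}|Z-Z_n|^2dt=\frac1{|I'|}\iint_{t<t',\ t,t'\in I'}|Z(t')-Z(t)|^2\,dt\,dt' \]
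and to sum over $I'$. \qquad$\Box$

\appendix
\section{Appendix}
We first show that the linearized equation preserves Gaussian bounds.
\begin{lemma}\label{dom}
Let $a\geq0$ and $y_0\in Q$. Let either $A=1$, or $A=A_\ell$ as in (\ref{Al}) with $0<\ell^2\leq a\wedge1$. For adapted fields on $]0,1-t]\times Q$, set
\[ |\xi|_A^2=\sup_{v,x}\frac{\|\xi(v,x)\|_2^2}{A(v)\,q_{v+a}(x-y_0)^2}. \]
If $|\xi_0|_A<\infty$, the equation $\xi=\xi_0+\mathcal L_t\xi$ has a unique solution with $|\xi|_A<\infty$. It satisfies $|\xi|_A\leq C|\xi_0|_A$, where $C$ does not depend on $a$, $\ell$, $t$ or $y_0$.
\end{lemma}
{\bf Proof:} Set
\[ \mathcal KA(v)=\int_0^v\big((v-w)^{-\alpha/2}+(w+a)^{-\alpha/2}\big)A(w)\,dw . \]
For any positive weight $\bar A$, (\ref{gauss}), (\ref{bridge}) and (\ref{bdg}) give
\[ \|\mathcal L_t\xi(v,x)\|_2^2\leq C_0\,|\xi|_{\bar A}^2\;\mathcal K\bar A(v)\;q_{v+a}(x-y_0)^2 . \]
It is enough to find $\bar A$, uniformly comparable to $A$ on $]0,1]$, such that $C_0\mathcal K\bar A\leq\bar A/2$, since $\mathcal L_t$ is then a contraction for $|\cdot|_{\bar A}$.

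Let $E(v)=e^{\mu v}$. By the rearrangement inequality, $\mathcal KE\leq2E\int_0^\infty w^{-\alpha/2}e^{-\mu w}dw$. Fix $\mu$ such that $C_0\mathcal KE\leq E/4$. This settles the case $A=1$.

Let now $A^0_\ell=A_\ell-\ell^{2\beta}$. We have $C_0\mathcal KA_\ell^0\leq C_1\ell^{2\beta}(1+A_\ell^0)$. Indeed, by monotonicity in $a$ and scaling we may take $a=\ell=1$ and $v>0$ arbitrary. The first part of the integral is then at most $Cv^{\beta-\eta}$ for $v\leq1$, and at most $Cv^{-\alpha/2}(1+\log v)$ for $v\geq1$. The second part is bounded. Choose $\ell_0\leq1$ with $C_1\ell_0^{2\beta}\leq\frac12$, and let $\ell'=\ell\wedge\ell_0$. Then $\bar A=A^0_{\ell'}+4C_1(\ell')^{2\beta}E$ has the required properties. \qquad$\Box$

\medskip
We finally recall the multiwavelets of B.~Alpert \cite{Al}. Let $\mathcal P_m$ be the space of functions on $Q$ which are polynomials of degree less than $d$ on each dyadic cube of side $2^{-m}$. To such a cube, attach an orthonormal basis of the space of elements of $\mathcal P_{m+1}\ominus\mathcal P_m$ supported in it. Attach also to $Q$ an orthonormal basis of $\mathcal P_0$. This gives an orthonormal basis of $L^2(Q)$, with a bounded number of functions per cube. A function $\psi$ attached to a cube of side $\ell_\psi$ satisfies $|\psi|\leq C\ell_\psi^{-d/2}$, and $\int\psi=0$ if $\ell_\psi<1$.
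\begin{lemma}\label{alpert}
For $g\in L^2(Q)$, we have $\|g\|_\HH^2\leq C\sum_\psi\ell_\psi^{2\varsigma}\langle g,\psi\rangle^2$.
\end{lemma}
{\bf Proof:} By duality it suffices to prove that $\sum_\psi\ell_\psi^{-2\varsigma}\langle\varphi,\psi\rangle^2\leq C\|\varphi\|_{\dot H^\varsigma}^2$ for Schwartz functions $\varphi$. The terms with $\psi\in\mathcal P_0$ are controlled by Sobolev's inequality, since $0<\varsigma<d/2$. For the others, split $\hat\varphi$ at $|\xi|=2^m$ and apply the Bramble--Hilbert lemma to the low frequencies. This gives
\[ \inf_{P\in\mathcal P_m}\|\varphi-P\|_{L^2(Q)}^2\leq C\int\min\{1,2^{-m}|\xi|\}^{2d}\,|\hat\varphi(\xi)|^2\,d\xi . \]
Multiply by $4^{m\varsigma}$ and sum over $m\geq0$, using $0<\varsigma<d$. \qquad$\Box$

\end{document}
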